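\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{stackrel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zn}{\mathbb{Z}^n_{\ge0}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that complex balanced measures\\ of mass action systems are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

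\begin{document}
\maketitle

\begin{abstract}
A central result of Cappelletti and Joshi states that a $\sigma$-finite complex balanced measure within an irreducible component of a stochastic mass action system is a multiple of a stationary distribution. We prove it in full generality in less than a page, using only finite Markov chains, linear algebra and Dickson's lemma. The original argument passes through a product formula that does not always hold. A network with three complexes refutes that formula. It also refutes two further theorems of the same paper, which infer the balance of a whole system from balance on part of its state space. We determine exactly which components force balance everywhere for all rate constants, and we give short proofs of the corrected theorems.
\end{abstract}

\section{Introduction}

A reaction network lists the ways in which the molecules of finitely many species can be transformed. An example, which we use throughout, is
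\begin{equation}\label{eq:example}
 2A \stackrel[2]{1}{\rightleftarrows} A+B \stackrel[1]{2}{\rightleftarrows} 2B,
\end{equation}
where the labels are mass action rate constants. Such a network defines a system of differential equations for the concentrations of the species, and a continuous time Markov chain for their counts.

Complex balance ties both models to the graph of the network. The deterministic theory is due to Horn, Jackson and Feinberg \cite{HJ,Horn,Feinberg}. In \cite{ACK} it is shown that a positive complex balanced equilibrium $c$ yields stationary distributions proportional to $c^x/x!$. Complex balanced distributions are introduced in \cite{CW}. Cappelletti and Joshi \cite{CJ} pass from distributions to measures, and their main statements on stochastic mass action systems are the following (numbered as in the arXiv version).
\begin{enumerate}[(A)]
\item A $\sigma$-finite complex balanced measure within an irreducible component is finite, hence a stationary distribution after normalization \cite[Proposition 4.7]{CJ}.
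\item If such a measure exists within an active component, then every component has a unique stationary distribution, and all stationary distributions are complex balanced. The same holds for reaction balance \cite[Theorem 4.6]{CJ}.
\item If a complex balanced measure is reaction vector balanced on a large enough subset of its support, then the system is reaction balanced \cite[Theorem 4.8]{CJ}.
\end{enumerate}

In this paper we give a short proof of (A), with no added hypothesis and with a stronger conclusion (Theorem \ref{thm:finite}). The idea is that each firing of a reaction multiplies $x!\,\mu(x)$ by a constant, and that a sequence of firings remains possible when molecules are added. The proof in \cite{CJ} builds an auxiliary network with a new species for each complex, and applies to it the deficiency zero theorem and the product formula of \cite{ACK}. It also has a gap (Remark \ref{rem:gap}). The only other route to (A) that we know goes through the positive recurrence of all weakly reversible systems, recently established by long Lyapunov function constructions \cite{CC,PDZL}. Our proof needs none of these results.

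Statements (B) and (C) cannot be proved as they stand, because \eqref{eq:example} is a counterexample to both (Example \ref{ex:counter} and Remark \ref{rem:counter}). We prove (B) for the components that we call saturated (Theorem \ref{thm:bridge}), and we show that no weaker condition on the component works for all rate constants (Proposition \ref{prop:sat}). Under the unchanged hypotheses of (C), we prove that every complex balanced measure is reaction balanced (Theorem \ref{thm:rvb}). These proofs are elementary as well. The recurrence theorem of \cite{CC,PDZL} is used only in the supplementary Corollary \ref{cor:systems} and Remark \ref{rem:existence}. We do not discuss the results of \cite{CJ} on cycle balance or on arbitrary kinetics.

Both ingredients of the proof of (A) have precedents. Reading complex balance on translated copies of the reaction graph, as in Lemma \ref{lem:local}, is the theme of \cite{CJ2}. For distributions the lemma is essentially contained in \cite[Proposition 2.3]{HWX}, and a similar device is used for product-form stochastic Petri nets \cite{CHT}. The description of a component by its minimal states and its periods is classical for commutative semigroups \cite{ES,KM}, and it appears for reaction networks in \cite[Section 3]{PDZL}. What we add is that the periods act on $x!\,\mu(x)$ by a single exponential, which gives finiteness at once. We prove both ingredients here.

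Section \ref{sec:background} fixes the terminology. Section \ref{sec:stationarity} contains the whole proof of (A). Section \ref{sec:bridge} deals with (B) and (C), and with their relation to the deterministic model.

\section{Background}\label{sec:background}

\subsection{Notation}

Inequalities between vectors are componentwise. For $x,y\in\Zn$ and $c\in\RR^n_{>0}$ we write
\[
 x!=\prod_i x_i!,\qquad c^x=\prod_i c_i^{x_i},\qquad (x)_y=\prod_i x_i(x_i-1)\cdots(x_i-y_i+1).
\]
Thus $(x)_y=x!/(x-y)!$ if $x\ge y$, and $(x)_y=0$ otherwise. As a polynomial in $x$, $(x)_y$ has degree $\|y\|_1$, and its only term of that degree is $x^y$. Hence these polynomials are linearly independent.

\emph{Dickson's lemma} \cite{Dickson} says that a subset of $\Zn$ has finitely many minimal elements. Indeed, from any infinite sequence one can extract a nondecreasing subsequence, one coordinate at a time. Clearly, every element of the subset lies above a minimal one.

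\subsection{Reaction networks}

A reaction network $\G$ on $n$ species is a finite directed graph without loops or isolated nodes. Its nodes form a set $\C\subseteq\Zn$ of \emph{complexes}, and its edges form a set $\R$ of \emph{reactions}. We write a reaction $r$ as $y_r\to y_r'$ and put $\xi_r=y'_r-y_r$. The network is \emph{weakly reversible} if each reaction lies on a directed cycle, and \emph{reversible} if the reverse of each reaction is a reaction.

\subsection{Reaction systems}

Fix rate constants $\kappa_{y\to y'}>0$ for $y\to y'\in\R$, and put $\kappa_{y\to y'}=0$ for the other pairs of complexes. The deterministic mass action system $(\G,K_D)$ is $\dot z=\sum_r\kappa_rz^{y_r}\xi_r$. In the stochastic mass action system $(\G,K_S)$, the reaction $y\to y'$ \emph{fires} at the state $x\in\Zn$ with rate
\[
 \lambda_{y\to y'}(x)=\kappa_{y\to y'}\,(x)_y
\]
and leads to $x+y'-y$. In \cite{CJ} the states of $\ZZ^n\setminus\Zn$ are also allowed. No firing starts or ends at such a state, so it is a component by itself and contributes zero to every equation below. We lose nothing by omitting these states.

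A reaction $r$ is \emph{active} at $x$ if $x\ge y_r$. A \emph{walk} is a finite sequence of consecutive firings of active reactions. An \emph{irreducible component}, or simply \emph{component}, is a nonempty set $\Gamma$ such that the states reached by walks from any $x\in\Gamma$ are exactly those of $\Gamma$. It is \emph{active} if each reaction is active at one of its states. Two facts are immediate.
\begin{enumerate}
\item[(W1)] Adding $p\in\Zn$ to all states of a walk gives a walk with the same reactions.
\item[(W2)] Adding $z\in\Zn$ to all complexes of a directed path in $\G$ gives a walk.
\end{enumerate}
By (W2), in a weakly reversible network every firing can be undone by a walk, so the components partition $\Zn$.

All our measures are $\sigma$-finite, that is, they are functions $\mu\colon\Zn\to[0,\infty)$. A measure is \emph{within} $\Gamma$ if its support is a nonempty subset of $\Gamma$. It is a \emph{distribution} if its total mass is $1$, and it is \emph{stationary} if
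\[
 \mu(x)\sum_{r}\lambda_r(x)=\sum_r\mu(x-\xi_r)\lambda_r(x-\xi_r)\qquad\text{for all }x.
\]
Here and below, terms evaluated outside $\Zn$ are zero.

\section{Graph-related stationarity under mass action kinetics}\label{sec:stationarity}

We recall the notions of balance from \cite{CJ}.

\begin{definition}
A measure $\mu$ is \emph{reaction balanced}, \emph{complex balanced} or \emph{reaction vector balanced} if, respectively,
\begin{align}
 \mu(x)\lambda_{y\to y'}(x)&=\mu(x+y'-y)\lambda_{y'\to y}(x+y'-y)&&\text{for all }x\text{ and }y,y'\in\C,\label{eq:rb}\\
 \mu(x)\sum_{y'\in\C}\lambda_{y\to y'}(x)&=\sum_{y'\in\C}\mu(x+y'-y)\lambda_{y'\to y}(x+y'-y)&&\text{for all }x\text{ and }y\in\C,\label{eq:cb}\\
 \mu(x)\sum_{r:\,\xi_r=\xi}\lambda_r(x)&=\mu(x+\xi)\sum_{r:\,\xi_r=-\xi}\lambda_r(x+\xi)&&\text{for all }x\text{ and }\xi\in\ZZ^n.\label{eq:rvb}
\end{align}
\end{definition}

Summing over $y'$, and then over $y$, shows that reaction balance implies complex balance and that complex balance implies stationarity.

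\subsection{Reduction to the reaction graph}

Consider the Markov chain on the finite set $\C$ with transition rates $\kappa_{y\to y'}$. Its invariant measures are the nonnegative solutions $\nu$ of
\begin{equation}\label{eq:graph}
 \nu_y\sum_{y'\in\C}\kappa_{y\to y'}=\sum_{y'\in\C}\nu_{y'}\kappa_{y'\to y}\qquad\text{for all }y\in\C.
\end{equation}
On each closed communicating class of this chain, let $\rho>0$ be the stationary distribution of the class. As for any finite chain, $\nu\ge0$ solves \eqref{eq:graph} if and only if it vanishes outside the closed classes and is a multiple of $\rho$ on each of them. If $y_r$ lies in a closed class, then $y'_r$ lies in the same class, and we set
\[
 w_r=\log\bigl(\rho_{y'_r}/\rho_{y_r}\bigr).
\]
This happens for all $r$ exactly when $\G$ is weakly reversible.

\begin{lemma}[Effect of one firing]\label{lem:local}
Let $\mu$ be a measure and put $g(x)=x!\,\mu(x)$. Then $\mu$ is complex balanced if and only if $(g(z+y))_{y\in\C}$ solves \eqref{eq:graph} for every $z\in\Zn$. In that case, if $\mu(x)>0$ and $r$ is active at $x$, then $y_r$ lies in a closed class and
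\begin{equation}\label{eq:step}
 g(x+\xi_r)=e^{w_r}g(x).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:cb} vanish unless $z=x-y\ge0$. For $z\in\Zn$ and $y,y'\in\C$ we have
\begin{equation}\label{eq:flux}
 z!\,\mu(z+y)\,\lambda_{y\to y'}(z+y)=\kappa_{y\to y'}\,g(z+y).
\end{equation}
So \eqref{eq:cb}, multiplied by $z!$, is \eqref{eq:graph} for $\nu_y=g(z+y)$. For the last claim take $z=x-y_r$. Then $\nu_{y_r}>0$, so $y_r$ lies in a closed class, and on that class $\nu$ is a multiple of $\rho$.
\end{proof}

\subsection{Finiteness of complex balanced measures}

\begin{theorem}[Complex balanced measures are finite]\label{thm:finite}
Let $\mu$ be a $\sigma$-finite complex balanced measure within an irreducible component $\Gamma$ of a stochastic mass action system. Then there is $c\in\RR^n_{>0}$ such that $x!\,\mu(x)/c^x$ takes only finitely many values on $\Gamma$, all of them positive. In particular, $\mu$ is finite and $\mu/\mu(\Gamma)$ is a stationary distribution.
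\end{theorem}

\begin{proof}
By \eqref{eq:step}, $\mu$ is positive on all of $\Gamma$, and each firing of $r$ in $\Gamma$ adds $w_r$ to $h(x)=\log(x!\,\mu(x))$. Fix $o\in\Gamma$ and put
\[
 P=\{p\in\Zn: o+p\in\Gamma\},\qquad \ell(p)=h(o+p)-h(o)\quad\text{for }p\in P.
\]
Let $x\in\Gamma$ and $p\in\Zn$. Take walks from $o$ to $x$ and back, and translate them by $p$ as in (W1). This shows that $x+p\in\Gamma$ if and only if $p\in P$. In that case $h(x+p)-h(o+p)=h(x)-h(o)$, because a walk and its translate fire the same reactions. Therefore
\begin{equation}\label{eq:period}
 h(x+p)=h(x)+\ell(p)\qquad\text{for all }x\in\Gamma,\ p\in P.
\end{equation}

Taking $x=o+p'$ with $p'\in P$, we see that $P$ is closed under addition and that $\ell$ is additive. So $p-p'\mapsto\ell(p)-\ell(p')$ is a well-defined homomorphism on the subgroup $P-P$ of $\ZZ^n$. A basis of this subgroup is linearly independent over $\RR$, hence there is $u\in\RR^n$ with $\ell(p)=u\cdot p$ for all $p\in P$.

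Every $x\in\Gamma$ can be written as $m+p$, where $m$ is a minimal element of $\Gamma$ and $p\ge0$. Then $p\in P$, and \eqref{eq:period} gives $h(x)-u\cdot x=h(m)-u\cdot m$. By Dickson's lemma there are finitely many such $m$. This proves the first claim, with $c_i=e^{u_i}$. If $M$ is the largest value of $x!\,\mu(x)/c^x$, then
\[
 \mu(\Gamma)\le M\sum_{x\in\Zn}\frac{c^x}{x!}=Me^{c_1+\dots+c_n}<\infty.\qedhere
\]
\end{proof}

This completes the proof of (A), which covers reaction balanced measures as a special case. The same bound gives uniqueness, by an argument close to that of \cite{ACKK}.

\begin{corollary}[Uniqueness]\label{cor:unique}
In Theorem \ref{thm:finite}, $\mu/\mu(\Gamma)$ is the only stationary distribution within $\Gamma$.
\end{corollary}

\begin{proof}
We may assume that $\Gamma$ has more than one state, so that $q=\sum_r\lambda_r$ is positive on $\Gamma$. If $\pi$ is a stationary measure within $\Gamma$, then $q\pi$ is invariant for the jump chain on $\Gamma$, which is irreducible. Since $q$ is a polynomial and $\mu(x)\le Mc^x/x!$, the invariant measure $q\mu$ is finite. An irreducible chain with an invariant distribution is recurrent, and its invariant measures are then all proportional \cite[Theorems 1.7.6 and 1.7.7]{Norris}.
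\end{proof}

\section{Bridging one component and the deterministic system}\label{sec:bridge}

A state $c\in\RR^n_{>0}$ of $(\G,K_D)$ is \emph{complex balanced} if $(c^y)_{y\in\C}$ solves \eqref{eq:graph}. It is \emph{reaction balanced} if $\kappa_{y\to y'}c^y=\kappa_{y'\to y}c^{y'}$ for all $y,y'\in\C$. Such a state is an equilibrium. If one exists, then all positive equilibria have the same property \cite{HJ}, and $(\G,K_D)$ is called complex balanced or reaction balanced accordingly.

\subsection{Existing results}

In \cite{CJ}, statement (B) is deduced from (A) and from \cite[Corollary 19]{CW}. The latter asserts that a complex balanced distribution within one active component forces $(\G,K_D)$ to be complex balanced. That assertion and (B) are both false.

\begin{example}\label{ex:counter}
Consider \eqref{eq:example}. The two reactions leaving $A+B$ have rate constant $2$, and the other two have rate constant $1$. For $k\ge2$, the set $\Gamma_k=\{x\in\ZZ^2_{\ge0}: x_A+x_B=k\}$ is an active component.

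In $\Gamma_2=\{(2,0),(1,1),(0,2)\}$, each reaction is active at exactly one state, where it has rate $2$. So the uniform distribution on $\Gamma_2$ is reaction balanced, and hence complex balanced.

The finite component $\Gamma_3$ has a stationary distribution $\pi$, which is positive on $\Gamma_3$. Equation \eqref{eq:cb} for $x=(2,1)$, $y=2A$, and for $x=(1,2)$, $y=2B$, would give
\[
 2\pi(2,1)=4\pi(1,2)\qquad\text{and}\qquad 2\pi(1,2)=4\pi(2,1).
\]
This is impossible, so $\pi$ is not complex balanced. Neither is $(\G,K_D)$, since $c_A^2=2c_Ac_B=c_B^2$ has no positive solution.
\end{example}

\begin{remark}\label{rem:gap}
The proof of (A) in \cite{CJ} arrives at the identity $\mu(x)=Mc^x/x!$ on $\Gamma$. In Example \ref{ex:counter}, the values of $x!\,\mu(x)$ on $\Gamma_2$ are proportional to $2,1,2$. They are not in geometric progression, so the identity fails. The cause is that the product formula for the auxiliary network contains a factor for the added species. This factor depends on the complex, and it is left out in that proof. In particular, the finitely many values in Theorem \ref{thm:finite} cannot in general be reduced to one.
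\end{remark}

\subsection{Repairing the bridge}

The component $\Gamma_2$ is too small to detect that the reactions $2A\to A+B$ and $2B\to A+B$ cancel each other. This suggests the right hypothesis. Let
\[
 N=\Bigl\{a\in\RR^{\R}:\sum_ra_r\xi_r=0\Bigr\}.
\]
The \emph{count vector} of a walk records how many times each reaction fires. For a closed walk, it belongs to $N$.

\begin{definition}
A component is \emph{saturated} if it is active and the count vectors of its closed walks span $N$.
\end{definition}

Part (ii) of the next theorem is essentially the result of \cite{ACK}. We include the proof because it is short.

\begin{theorem}[From one component to all]\label{thm:bridge}
\leavevmode
\begin{enumerate}[(i)]
\item If $(\G,K_S)$ has a $\sigma$-finite complex balanced (reaction balanced, resp.) measure within a saturated component, then $(\G,K_D)$ has a positive complex balanced (reaction balanced, resp.) state $c$.
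\item If such a state $c$ exists, then every component has a unique stationary distribution, which is proportional to $c^x/x!$. Moreover, every stationary distribution of $(\G,K_S)$ is complex balanced (reaction balanced, resp.).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The measure is positive on its component $\Gamma$, which is active. By Lemma \ref{lem:local}, $\G$ is weakly reversible, and $w\cdot a=0$ for the count vector $a$ of every closed walk in $\Gamma$. Thus $w$ is orthogonal to $N$, which means that there is $u\in\RR^n$ with $w_r=u\cdot\xi_r$ for all $r$. Put $c_i=e^{u_i}$. Then $c^y/\rho_y$ is constant on each closed class, so $c$ is complex balanced.

Suppose that the measure is reaction balanced, and let $y\to y'\in\R$. Choose $z\ge0$ with $z+y\in\Gamma$. By \eqref{eq:rb} and \eqref{eq:flux}, $\kappa_{y\to y'}g(z+y)=\kappa_{y'\to y}g(z+y')$. By \eqref{eq:step}, $g(z+y')/g(z+y)=c^{y'}/c^y$. Hence $c$ is reaction balanced.

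(ii) Since \eqref{eq:graph} has a positive solution, $\G$ is weakly reversible. Let $\Gamma$ be any component, and let $\mu(x)$ be $c^x/x!$ on $\Gamma$ and $0$ elsewhere. Fix $z\ge0$. By (W2), as $y$ ranges over a closed class, the states $z+y$ lie all inside or all outside $\Gamma$. So on each class $g(z+y)$ is a multiple of $c^y$. By Lemma \ref{lem:local}, $\mu$ is complex balanced, and by \eqref{eq:flux} it is reaction balanced if $c$ is. Corollary \ref{cor:unique} gives uniqueness within $\Gamma$. The components partition $\Zn$ and no firing joins two of them, so every stationary distribution is a mixture of those just found. Mixtures preserve \eqref{eq:rb} and \eqref{eq:cb}.
\end{proof}

Saturation holds as soon as some state has enough molecules for all reactions at once, and it cannot be weakened. For a weakly reversible network, let $\Gamma^*$ be the component that contains $x^*=\sum_{r\in\R}y_r$.

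\begin{proposition}[Saturation is the exact condition]\label{prop:sat}
Let $\G$ be weakly reversible.
\begin{enumerate}[(i)]
\item Every component that contains a state $x\ge x^*$ is saturated.
\item If an active component $\Gamma$ is not saturated, then for some rate constants there is a complex balanced distribution within $\Gamma$ and none within $\Gamma^*$.
\end{enumerate}
\end{proposition}

The proof is given in Subsection \ref{sec:proof}. We turn to (C). The hypotheses below are those of \cite[Theorem 4.8]{CJ}. The comparison of polynomial coefficients also comes from that paper. The change is that we use $\rho_y$ in place of $c^y$, so that no equilibrium is needed.

\begin{theorem}[Complex balance and reaction vector balance]\label{thm:rvb}
Let $\mu$ be a $\sigma$-finite complex balanced measure of $(\G,K_S)$. Let $E\subseteq\supp(\mu)$ be a set on which no nonzero polynomial of degree at most $d=\max_r\|y_r\|_1$ vanishes identically. Suppose that \eqref{eq:rvb} holds for all $x\in E$ and all $\xi$. Then $\G$ is reversible, and every complex balanced measure, including $\mu$, is reaction balanced. So is every positive complex balanced state of $(\G,K_D)$.
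\end{theorem}

\begin{proof}
No polynomial $(x)_{y_r}$ vanishes identically on $E$, so each reaction is active somewhere in $\supp(\mu)$. By Lemma \ref{lem:local}, $\G$ is weakly reversible. In particular $\|y\|_1\le d$ for all $y\in\C$. For $x\in E$ and $y,y+\xi\in\C$ we have
\[
 \mu(x+\xi)\,\lambda_{y+\xi\to y}(x+\xi)=\mu(x)\,\kappa_{y+\xi\to y}\,\frac{\rho_{y+\xi}}{\rho_y}\,(x)_y .
\]
Indeed, both sides vanish unless $x\ge y$ and $y+\xi\to y\in\R$. In that case the two complexes lie in the same class, and we apply Lemma \ref{lem:local} and \eqref{eq:flux} with $z=x-y$. After division by $\mu(x)$, equation \eqref{eq:rvb} becomes
\[
 \sum_{y\in\C:\ y+\xi\in\C}\Bigl(\kappa_{y\to y+\xi}-\kappa_{y+\xi\to y}\frac{\rho_{y+\xi}}{\rho_y}\Bigr)(x)_y=0\qquad\text{for }x\in E.
\]
The left-hand side has degree at most $d$, so it is the zero polynomial. By linear independence, all the brackets vanish. As $\xi$ is arbitrary, $\kappa_{y\to y'}\rho_y=\kappa_{y'\to y}\rho_{y'}$ for all $y,y'\in\C$. Hence $\G$ is reversible, and every nonnegative solution of \eqref{eq:graph} satisfies $\kappa_{y\to y'}\nu_y=\kappa_{y'\to y}\nu_{y'}$. For a complex balanced measure take $\nu_y=g(z+y)$ and use \eqref{eq:flux}. For a complex balanced state take $\nu_y=c^y$.
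\end{proof}

In \cite{CJ}, the system $(\G,K_S)$ is called complex balanced if some active component has a stationary distribution and all stationary distributions within active components are complex balanced. Reaction balanced and reaction vector balanced systems are defined in the same way. By Theorems \ref{thm:bridge} and \ref{thm:rvb}, statement (C) is true whenever some saturated component has a complex balanced measure.

\begin{remark}\label{rem:counter}
Without an extra assumption, (C) fails. For \eqref{eq:example}, let $\mu$ be uniform on the six states of $E=\{x\in\ZZ^2_{\ge0}:x_A+x_B\le2\}$. No reaction is active on $E\setminus\Gamma_2$, so $\mu$ is reaction balanced. It is therefore complex balanced and reaction vector balanced. A polynomial of degree at most $2$ that vanishes on $\Gamma_2$ is the product of $x_A+x_B-2$ and an affine function. If it also vanishes at $(0,0)$, $(1,0)$ and $(0,1)$, the affine function is zero. So the hypotheses of Theorem \ref{thm:rvb} hold. Yet the system is not reaction balanced, as $\Gamma_3$ shows. This also refutes \cite[Corollary 4.9]{CJ}.
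\end{remark}

The results of \cite{CJ} that assume complex balance or reaction balance of the \emph{system} remain true. These are Corollary 4.10, Theorem 5.6(1),(2) and Corollary 5.7 of that paper. Since the definition constrains only the stationary distributions that exist, we need to know that $\Gamma^*$ has one. This is clear if $\Gamma^*$ is finite. In general we rely on the following deep result.

\begin{theorem}[{\cite[Theorem 3.1]{CC}, \cite[Theorem 1.2]{PDZL}}]\label{thm:recurrence}
A weakly reversible stochastic mass action system is positive recurrent on every component. In particular, every component has a unique stationary distribution.
\end{theorem}

\begin{corollary}[Balanced systems]\label{cor:systems}
The system $(\G,K_S)$ is complex balanced (reaction balanced, resp.) if and only if $(\G,K_D)$ is. If $(\G,K_S)$ is both complex balanced and reaction vector balanced, then $\G$ is reversible and both systems are reaction balanced.
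\end{corollary}

\begin{proof}
If $(\G,K_D)$ is balanced in either sense, apply Theorem \ref{thm:bridge}(ii) and note that $\Gamma^*$ is active. If $(\G,K_S)$ is, then $\G$ is weakly reversible by Lemma \ref{lem:local}. By Theorem \ref{thm:recurrence}, $\Gamma^*$ has a stationary distribution, which is balanced by definition. Proposition \ref{prop:sat}(i) and Theorem \ref{thm:bridge}(i) then give a positive balanced state $c$.

For the second claim, take $\mu(x)=c^x/x!$ on $\Zn$, which is complex balanced, and $E=x^*+\Zn$. Each $x\in E$ lies in an active component, whose stationary distribution is proportional to $\mu$ there and is reaction vector balanced. So $\mu$ satisfies \eqref{eq:rvb} on $E$. By Theorem \ref{thm:rvb}, $\G$ is reversible and $c$ is reaction balanced. The first claim now applies.
\end{proof}

\begin{remark}\label{rem:existence}
By Lemma \ref{lem:local}, the hypothesis of (B) implies weak reversibility. So the existence and uniqueness asserted in (B) do hold, by Theorem \ref{thm:recurrence}, and only the balance conclusion is false. We have no elementary proof of this existence statement when the given component is not saturated.
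\end{remark}

The following scheme collects the implications obtained without Theorem \ref{thm:recurrence}. In it, ``balanced'' can be read throughout as complex balanced, or throughout as reaction balanced. By Example \ref{ex:counter}, the vertical arrow cannot be reversed.
\[
\begin{array}{ccc}
 \text{balanced measure within a saturated component}&\Longleftrightarrow&\text{positive balanced state of }(\G,K_D)\\[2pt]
 \Downarrow&&\\[2pt]
 \text{balanced measure within an active component}&\Longleftrightarrow&\text{balanced distribution within that component}
\end{array}
\]

\subsection{Proof of Proposition \ref{prop:sat}}\label{sec:proof}

Choose a directed cycle of $\G$ through each reaction, and let $b$ be the sum of the count vectors of these cycles. Then $b$ is a positive integer vector in $N$. At every complex, the sum of $b$ over the incoming reactions equals its sum over the outgoing ones.

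(i) The component is clearly active. The space $N$ has a basis of integer vectors, and these become positive when a large multiple of $b$ is added. So $N$ is spanned by its positive integer vectors, and it is enough to realize each such vector $a$ by a closed walk from $x$. We use the familiar device of following the segment from $0$ to $a$ as closely as possible.

Let $k_s$ be the number of times that $s$ has fired so far, and put $t=\min_s k_s/a_s$. As long as $t<1$, fire a reaction $r$ that attains the minimum. This rule keeps $k\le a$ and stops at $k=a$, when the state is $x$ again. It remains to check that $r$ is active when it is chosen.

Put $\theta_s=k_s-ta_s$, so that $\theta_s\ge0$ and $\theta_r=0$. We also have $\theta_s\le1$. This is clear if $k_s=0$. Otherwise $(k_s-1)/a_s$ was the minimum when $s$ last fired, and the minimum never decreases. Since $a\in N$ and $x\ge\sum_sy_s$, the current state is
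\[
 x+\sum_sk_s\xi_s=x+\sum_s\theta_s\xi_s\ \ge\ \sum_s\bigl((1-\theta_s)y_s+\theta_sy'_s\bigr)\ \ge\ y_r .
\]

(ii) Choose $v\in\RR^\R$ that is orthogonal to the count vectors of all closed walks in $\Gamma$, but not to $N$. On a strongly connected directed graph, edge weights that sum to zero along all closed directed walks are the increments of a function on the nodes. So there is $h\colon\Gamma\to\RR$ that increases by $v_r$ at each firing of $r$. Since $\Gamma$ is active, (W2) turns every closed directed path of $\G$ into a closed walk in $\Gamma$. So there is also $\varphi\colon\C\to\RR$ with $\varphi(y'_r)-\varphi(y_r)=v_r$ for all $r$.

Set $\kappa_r=b_re^{-\varphi(y_r)}$. By the choice of $b$, the vector $e^{\varphi}$ solves \eqref{eq:graph}, and hence $w=v$. Let $g$ be $e^h$ on $\Gamma$ and $0$ elsewhere. For every $z\ge0$, the function $y\mapsto g(z+y)$ is a multiple of $e^{\varphi}$ on each closed class. By Lemma \ref{lem:local} and Theorem \ref{thm:finite}, $g(x)/x!$ normalizes to a complex balanced distribution within $\Gamma$. A complex balanced distribution within $\Gamma^*$ would make $w$ orthogonal to $N$, by \eqref{eq:step} and part (i). This contradicts the choice of $v$.\hfill\qed

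\end{document}
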